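\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,chngcntr}
\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newcounter{intro}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{introtheorem}[intro]{Theorem}
\newtheorem{introcorollary}[intro]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
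\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\RHom}{\mathbf{R}\mathcal{H}om}
\newcommand{\cExt}{\mathcal{E}xt}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\lcd}{lcd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Local cohomology and powers of ideals]{Hodge filtration, powers of ideals, and the vanishing of local cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We refine the Musta\c{t}\u{a}--Popa characterization of local cohomological dimension to a criterion for each local cohomology sheaf separately, which also finds its associated points. We obtain versions of the theorems of Huneke--Sharp and Peskine--Szpiro for all regular rings containing $\QQ$, with the ideal replaced by one of its powers, and we determine the optimal exponent.
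\end{abstract}

\maketitle

\section{Introduction}

Let $Z$ be a proper reduced closed subscheme of a smooth irreducible complex variety $X$ of dimension $n$. Fix a projective log resolution $f\colon Y\to X$ of $(X,Z)$ that is an isomorphism over $X\smallsetminus Z$, and put $E=f^{-1}(Z)_{\rm red}$. The local cohomological dimension $\lcd(X,Z)$ is the largest $q$ with $\cH^q_Z(\cO_X)\neq0$. Musta\c{t}\u{a} and Popa \cite[Theorem~E]{MP} proved that, for $c\geq1$,
\[
\lcd(X,Z)\leq c\iff R^{j+i}f_*\Omega_Y^{n-i}(\log E)=0\quad\text{for all } j\geq c,\ i\geq 0 .
\]
Burke \cite[Theorem~A]{Bu} has since shown that only the $i$ up to roughly $(n-c)/2$ are needed. Both criteria decide whether $\cH^q_Z(\cO_X)$ vanishes only when all higher local cohomology sheaves vanish. In this paper we remove that restriction, and we control associated primes and Bass numbers as well as vanishing. We then give a form of the criterion that involves no resolution and holds over every regular $\QQ$-algebra.

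\medskip
\noindent{\bf A criterion for each local cohomology sheaf.}
The sheaf $\cH^q_Z(\cO_X)$ underlies a mixed Hodge module, so it has a Hodge filtration by coherent subsheaves $F_k\cH^q_Z(\cO_X)$, $k\geq0$. Consider the complex
\[
A_k^\bullet=\big[\Omega_Y^{n-k}(\log E)\to\Omega_Y^{n-k+1}(\log E)\otimes f^*F_1\cD_X\to\cdots\to\omega_Y(E)\otimes f^*F_k\cD_X\big]
\]
in degrees $-k,\ldots,0$, on which $f^{-1}\cO_X$ acts by right multiplication. By \cite[\S4]{MP} we have $R^{q-1}f_*A_k^\bullet\simeq\omega_X\otimes F_k\cH^q_Z(\cO_X)$ for $q\geq2$.

\begin{introtheorem}\label{thmA}
Let $2\leq q\leq n$, and put $\ell=\max\{0,\lfloor (n-q-1)/2\rfloor\}$.
\begin{enumerate}
\item The sheaves $\cH^q_Z(\cO_X)$ and $R^{q-1}f_*A_\ell^\bullet$ have the same associated points. In particular,
\[
\cH^q_Z(\cO_X)=0\iff R^{q-1}f_*A^\bullet_\ell=0,
\]
and these conditions hold if $R^{q-1+i}f_*\Omega_Y^{n-i}(\log E)=0$ for $0\leq i\leq\ell$.
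\item If $q<n$, the Hodge filtration on $\cH^q_Z(\cO_X)$ is generated at level $n-q-1$.
\end{enumerate}
For no value of $n-q$ can either level be lowered.
\end{introtheorem}

Nothing is assumed here about the other local cohomology sheaves. Applying (1) to every $q>c$ recovers the implication from right to left in the theorem of Musta\c{t}\u{a} and Popa, with Burke's improvement. The other implication is their local vanishing theorem \cite[Theorem~D]{MP}. Part (2) extends to all $q$ the bounds on the generation level that \cite[\S\S10--11]{MP} gives for the top nonzero sheaf and for $q=n-1$.

\medskip
\noindent{\bf Associated primes and Bass numbers.}
Let $R$ be a regular Noetherian ring and $J\subseteq R$ an ideal, and let
\[
\theta^q_J\colon\Ext^q_R(R/J,R)\longrightarrow H^q_J(R)
\]
be the natural map. We write $\mu^j(\fp,M)=\dim_{k(\fp)}\Ext^j_{R_\fp}(k(\fp),M_\fp)$ for the Bass numbers of a module $M$. In characteristic $p$, Huneke and Sharp \cite{HS} proved that
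\[
\mu^j\big(\fp,H^q_J(R)\big)\leq\mu^j\big(\fp,\Ext^q_R(R/J,R)\big).
\]
In characteristic zero the left side is still finite, by Lyubeznik \cite{Ly}, but the inequality fails for the maximal minors of a generic $2\times 3$ matrix. We show that it becomes true after passing to a power of the ideal, with an exponent that depends only on $\hgt\fp-q$.

For $m\geq1$, call $J$ \emph{$m$-thick} if it is contained in the symbolic power $(\sqrt J)^{(m)}$. The main examples are $I^m$ for any ideal $I$, and $I^{(m)}$ for a radical ideal $I$.

\begin{introtheorem}\label{thmB}
Let $R$ be a regular ring containing $\QQ$ and $J$ an $m$-thick ideal. Let $G$ be a finitely generated module through which $\theta_J^q$ factors, for instance $\Ext^q_R(R/J,R)$ or the image of $\theta^q_J$. For a prime $\fp$ and $j\geq0$, put $w=\hgt\fp-q-\max\{j,1\}$.
\begin{enumerate}
\item If $2m>w$, then $\mu^j\big(\fp,H^q_J(R)\big)\leq 2\mu^j(\fp,G)$.
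\item If $m>w$, then $\mu^j\big(\fp,H^q_J(R)\big)\leq \mu^j(\fp,G)$.
\end{enumerate}
\end{introtheorem}

For $j=0$ and every $m$, both ranges and the constant $2$ are optimal; see \S\ref{cones}. The case $j=0$ also gives the criterion without resolutions.

\begin{introcorollary}\label{corC}
Let $R$ be a regular ring containing $\QQ$, of finite dimension $n$. If $J$ is $m$-thick and $2m\geq n-q$, then
\[
\Ass H^q_J(R)=\Ass\big({\rm Im}\,\theta^q_J\big)\subseteq\Ass\Ext^q_R(R/J,R).
\]
In particular, $H^q_J(R)=0$ if and only if $\theta^q_J=0$.
\end{introcorollary}

Thus the associated primes lie in an explicit finite set. Their finiteness is due to Lyubeznik \cite{Ly} for local or affine $R$, and to Murayama \cite{Mu} for excellent $R$ of finite dimension.

\medskip
\noindent{\bf Depth and local cohomological dimension.}
Now let $R$ be regular local of dimension $n$, and let $\lcd(R,J)$ be the largest $q$ with $H^q_J(R)\neq0$. The implication
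\[
\depth (R/J)\geq k\implies\lcd(R,J)\leq n-k
\]
holds for all $k$ in characteristic $p$, by Peskine and Szpiro \cite{PS}. In characteristic zero it holds for $k\leq2$ \cite{Og}. It holds for $k=3$ when $R$ is essentially of finite type over a field, by Varbaro \cite{Va} and Dao--Takagi \cite{DT}, and it fails for $k=4$. We find the exact range of $k$ when $J$ is an $m$-th power.

\begin{introtheorem}\label{thmD}
Let $m\geq1$.
\begin{enumerate}
\item If $R$ is an $n$-dimensional regular local ring containing $\QQ$, and $J$ is a proper $m$-thick ideal, then
\[
\lcd(R,J)\leq n-\min\{\depth(R/J),\,2m+1\}.
\]
\item For every $b$ there is a radical ideal $I$ in some $R=\CC[x_1,\ldots,x_n]_{(x_1,\ldots,x_n)}$, generated by quadrics, such that
\[
I^m=I^{(m)},\qquad\depth(R/I^m)\geq b,\qquad\lcd(R,I)=n-2m-1.
\]
\end{enumerate}
Hence, in equal characteristic zero, $\depth(R/I^m)\geq k$ implies $\lcd(R,I)\leq n-k$ for all $R$ and $I$ if and only if $k\leq2m+1$. The same holds for symbolic powers.
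\end{introtheorem}

There is also a version in unramified mixed characteristic; see Remark~\ref{mixed}.

\medskip
\noindent{\bf Relation to earlier arguments.}
Two of our ingredients come from recent work. The first is the theorem of Chen, Dirks and Olano \cite{CDO} that $F_k\cH^q_Z(\cO_X)$ factors through an Ext sheaf of the $(k+1)$-st symbolic power. The second is the use of weights and Hodge symmetry to halve the range of Hodge indices, which we take from Park--Popa \cite{PP} and Burke \cite{Bu}. For local rings of smooth complex varieties, Theorem~\ref{thmD}(1) can also be obtained by combining \cite{Bu} with \cite{CDO}. We include proofs of both ingredients in the form we need. The new steps are the comparison of Bass numbers in Proposition~\ref{key}, its transfer to arbitrary regular $\QQ$-algebras in \S\ref{transfer}, and the construction in \S\ref{depthex}.

\section{The Hodge filtration and Bass numbers}

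\subsection{Conventions}\label{conv}
We use Saito's mixed Hodge modules \cite{Sa1,Sa2}, with right $\cD$-modules, and with $F_p(M(k))=F_{p-k}M$ for Tate twists. The following facts are standard.

\begin{enumerate}
\item[(a)] The functors $F_p$ are exact. They extend to $D^b{\rm MHM}(X)$, commute with cohomology, and come with natural morphisms $F_pK\to K$ in $D(\cO_X)$.
\item[(b)] The functors $g^*$ preserve upper bounds on weights, and the functors $g^!$ preserve lower bounds. A complex has weights $\leq a$ if its stalks at all closed points do \cite[\S\S4.5--4.6]{Sa2}.
\item[(c)] The complex $\Gr^F_p\DR(M)=[\cdots\to\Gr^F_{p-1}M\otimes T_X\to\Gr^F_pM]$, ending in degree $0$, satisfies \cite[\S2.4]{Sa1}
\[
\Gr^F_p\DR(M)\simeq\RHom\big(\Gr^F_{-p}\DR(\DD M),\omega_X[n]\big).
\]
\item[(d)] On a dense open subset of a smooth variety $S$ of dimension $s$, a mixed Hodge module can be written as $\mathbf V(s)[s]$, with $\mathbf V$ a variation of mixed Hodge structure. Let $h^{a,b}$ denote the Hodge number of $\mathbf V$ of type $(-a,-b)$. This type contributes to weight $-a-b-s$. We have $h^{a,b}=h^{b,a}$, and $F_p$ has rank $\sum_{a\leq p}\sum_bh^{a,b}$.
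\end{enumerate}

Let $i\colon Z\hookrightarrow X$ be the inclusion and $\cI$ the ideal of $Z$. Put
\[
N=i_*i^!\QQ^H_X[n](n),\qquad M^q=\cH^q(N)=\DD\,\cH^{n-q}(i_*\QQ_Z^H).
\]
The complex underlying $N$ is $\RR\underline{\Gamma_Z}(\omega_X)$. The twist is chosen so that
\[
F_kM^q=\omega_X\otimes F_k\cH^q_Z(\cO_X).
\]
In particular $F_{-1}M^q=0$; see \cite[\S3]{MP}.

\subsection{Ext sheaves and weights}
The first lemma is \cite[Theorem~A]{CDO}. The proof there uses filtered duality; we give a short one using the log resolution.

\begin{lemma}\label{factor}
The inclusion $F_k\cH^q_Z(\cO_X)\hookrightarrow\cH^q_Z(\cO_X)$ factors through the natural map $\cExt^q(\cO_X/\cI^{(k+1)},\cO_X)\to\cH^q_Z(\cO_X)$.
\end{lemma}

\begin{proof}
Let $e\colon E\hookrightarrow Y$ be the inclusion. Since $\QQ_X^H$ is a direct summand of $f_*\QQ^H_Y$, base change shows that $N$ is a direct summand of $N'=f_*e_*e^!\QQ_Y^H[n](n)$. Therefore $F_kN\to N$ factors through $F_kN'$.

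The complex underlying $e_*e^!\QQ_Y^H[n]$ is $(\omega_Y(*E)/\omega_Y)[-1]$. The modules $\omega_Y$ and $\omega_Y(*E)$ have filtered resolutions $\Omega_Y^{n+\bullet}\otimes\cD_Y$ and $\Omega_Y^{n+\bullet}(\log E)\otimes\cD_Y$; see \cite[\S4]{MP}. Taking their quotient gives $F_kN'\simeq\RR f_*B^\bullet[-1]$, where
\[
B^{-a}=\big(\Omega_Y^{n-a}(\log E)/\Omega_Y^{n-a}\big)\otimes f^*F_{k-a}\cD_X
\]
and $f^{-1}\cO_X$ acts on the right.

If $g$ is a section of $\cI^{(k+1)}$, its derivatives of order $\leq k$ lie in $\cI$. By the Leibniz rule, $F_p\cD_X\cdot g\subseteq\cI\cdot F_p\cD_X$ for $p\leq k$. The first factor of $B^{-a}$ is killed by $\cO_Y(-E)$, hence by $\cI$. So $\cI^{(k+1)}$ kills $B^\bullet$, and a Godement resolution represents $F_kN'$ by a complex of $\cO_X/\cI^{(k+1)}$-modules. By adjunction, any morphism from such a complex to $\RR\underline{\Gamma_Z}(\omega_X)$ factors through
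\[
\RHom\big(\cO_X/\cI^{(k+1)},\RR\underline{\Gamma_Z}(\omega_X)\big)\simeq\RHom\big(\cO_X/\cI^{(k+1)},\omega_X\big).
\]
Taking $\cH^q$ gives the lemma.
\end{proof}

The second lemma is a form of \cite[Proposition~6.4]{PP} that allows components of different dimensions.

\begin{lemma}\label{weights}
The module $M^q$ has weights $\geq q-n$. Each of its simple subquotients of weight $q-n$ has support of codimension $q$ in $X$.
\end{lemma}

\begin{proof}
The first assertion holds because $\QQ_Z^H$ has weights $\leq0$. Let $Z_\alpha$ be the irreducible components of $Z$, let $L=\bigoplus_\alpha{\rm IC}^H_{Z_\alpha}[-\dim Z_\alpha]$, and complete the natural morphism to a triangle $K\to\QQ_Z^H\to L$.

For $x\in Z$ the map $\QQ\to H^0(L_x)$ is injective. Hence $H^b(K_x)$ is a quotient of $H^{b-1}(L_x)$ for every $b$, and the latter has weights $\leq b-1$ because $L$ is pure of weight $0$. By (b), $K$ has weights $\leq-1$. It follows that $\Gr^W_d\cH^d(\QQ_Z^H)$ embeds in $\cH^d(L)=\bigoplus_{\dim Z_\alpha=d}{\rm IC}^H_{Z_\alpha}$. Now take $d=n-q$ and dualize.
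\end{proof}

\subsection{Comparison of Bass numbers}
The idea of the next proposition is that the vector space defining a Bass number is the generic fiber of a variation of mixed Hodge structure, and that its $k$-th Hodge piece comes from $F_kM^q$.

\begin{proposition}\label{key}
Let $\xi\in X$ be a point of codimension $h$, let $j,k\geq0$, and put $w=h-q-\max\{j,1\}$. Consider the map
\[
\rho\colon\Ext^j_{\cO_{X,\xi}}\big(k(\xi),F_kM^q_\xi\big)\longrightarrow\Ext^j_{\cO_{X,\xi}}\big(k(\xi),M^q_\xi\big).
\]
If $k\geq w$, then $\rho$ is surjective. If $2k+1\geq w$, then the rank of $\rho$ is at least half the dimension of its target.
\end{proposition}

\begin{proof}
After shrinking $X$, the closure $S$ of $\xi$ is smooth, of dimension $s=n-h$. Let $\iota\colon S\hookrightarrow X$ be the inclusion and $K=\iota^!M^q$. We may also assume that $\cH^j(K)=\mathbf V(s)[s]$ as in (d).

\emph{Step 1. The image of $\rho$.} For a Hodge module $P$ on $S$, in local coordinates normal to $S$ we have
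\[
\iota_*P=\bigoplus_\alpha P\otimes\partial^\alpha,\qquad F_p(\iota_*P)=\bigoplus_\alpha F_{p-|\alpha|}P\otimes\partial^\alpha .
\]
The map $P\to\iota_*P$, $u\mapsto u\otimes1$, is natural, $\cO_X$-linear and filtered. It induces an isomorphism $P\simeq\RHom(\cO_S,\iota_*P)$, as one sees from the Koszul complex. Apply this map to a complex representing $K$, and compose with the morphism $\iota_*K\to M^q$ in $D^b{\rm MHM}(X)$. By (a) and adjunction, we get for every integer $p$ a commutative square
\[
\begin{array}{ccc}
F_pK&\longrightarrow&\RHom(\cO_S,F_pM^q)\\
\downarrow&&\downarrow\\
K&\longrightarrow&\RHom(\cO_S,M^q).
\end{array}
\]
The bottom map is an isomorphism, because the cone of $\iota_*K\to M^q$ is a direct image from $X\smallsetminus S$ and is therefore killed by $\RHom(\cO_S,-)$. So the target of $\rho$ is $\cH^j(K)_\xi$, and the image of $\rho$ contains $F_k\cH^j(K)_\xi$. Taking $p=-1$ shows also that $F_{-1}\cH^j(K)=0$.

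\emph{Step 2. The Hodge numbers.} Suppose that $h^{a,b}\neq0$ for $\mathbf V$. Since $F_{-1}\cH^j(K)=0$ we have $a\geq0$, and by symmetry $b\geq0$. By Lemma~\ref{weights} and (b), $\cH^j(K)$ has weights $\geq q-n+j$. Thus $-a-b-s\geq q-n+j$, that is,
\[
a+b\leq h-q-j.
\]
If $j=0$ and $h>q$, this inequality is strict by Lemma~\ref{weights}, since $\iota_*\cH^0(K)$ is a submodule of $M^q$ supported on $S$. In all cases, then, $a+b\leq\max\{w,0\}$.

If $k\geq w$, every type that occurs has $a\leq k$, so $F_k\cH^j(K)=\cH^j(K)$. If $2k+1\geq w$, every type that occurs has $a\leq k$ or $b\leq k$. Since $h^{a,b}=h^{b,a}$, the rank of $F_k\cH^j(K)$ is then at least half the rank of $\cH^j(K)$.
\end{proof}

\subsection{Associated points and generation level}

\begin{proof}[Proof of Theorem~\ref{thmA}]
(1) An associated point of $F_\ell M^q\simeq R^{q-1}f_*A_\ell^\bullet$ is an associated point of $M^q$. The converse is the case $j=0$ of Proposition~\ref{key}, since $2\ell+1\geq n-q-1$. For the last assertion, the terms of the hypercohomology spectral sequence that contribute to $R^{q-1}f_*A^\bullet_\ell$ are
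\[
R^{q-1+i}f_*\Omega_Y^{n-i}(\log E)\otimes F_{\ell-i}\cD_X,\qquad 0\leq i\leq \ell .
\]

(2) Generation at level $n-q-1$ means that $\cH^0\Gr^F_p\DR(M^q)=0$ for all $p\geq n-q$. This functor is right exact, so it suffices to treat a simple subquotient $P$ of $M^q$. We use duality, as in \cite{Sa3}.

Let $S$ be the support of $P$, of dimension $s$ and codimension $h$, and write $P$ generically as $\mathbf V(s)[s]$. By Lemma~\ref{weights} and the vanishing of $F_{-1}P$, each type $(-a,-b)$ of $\mathbf V$ has $a,b\geq0$ and $a+b\leq h-q$, with strict inequality if $h>q$. Let $a_0$ be the largest $a$ that occurs. The dual $\DD P$ is generically $\mathbf V^\vee[s]$, and it has no nonzero local sections supported on a proper closed subset of $S$. Hence $F_{-p}\DD P=0$ for $p>s+a_0$. By (c),
\[
\Gr^F_p\DR(P)=0\quad\text{for }p>s+a_0 .
\]
If $h>q$, then $s+a_0\leq n-q-1$ and we are done. If $h=q$, then $a_0=0$, and only $p=s=n-q$ remains. In that case $\Gr^F_{-s}\DR(\DD P)$ is the sheaf $F_{-s}\DD P$, which has no zero-dimensional associated points since $s\geq1$. Thus $\cH^0\Gr^F_s\DR(P)=\cExt^n(F_{-s}\DD P,\omega_X)=0$.

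Optimality is shown in Examples~\ref{ex1} and~\ref{ex2}. For $n-q\leq 1$ it is clear from $F_{-1}M^q=0$.
\end{proof}

\section{Regular rings of characteristic zero}

To prove Theorem~\ref{thmB} we write $R$ as a limit of smooth $\QQ$-algebras. The maps in such a system need not be flat, and the dimensions need not be bounded. The next two lemmas deal with these two difficulties.

\subsection{Two lemmas}

\begin{lemma}\label{exact}
Let $A\to R$ be a local homomorphism of regular local rings, and $C$ a bounded complex of finite free $A$-modules. If $H^i(C\otimes_AR)=0$, then $H^i(C)=0$.
\end{lemma}

\begin{proof}
By \cite[Theorem~1.1]{AFH}, the map $A\to\widehat R$ factors as a flat local map $A\to A'$ with regular closed fiber, followed by a surjection $A'\to\widehat R$. Both $A'$ and $\widehat R$ are regular, so the kernel is generated by a regular sequence. For a free complex $C'$ and a nonzerodivisor $y$, the module $H^i(C')/yH^i(C')$ embeds in $H^i(C'/yC')$. Applying Nakayama's lemma along the regular sequence gives $H^i(C\otimes_AA')=0$, and $A'$ is faithfully flat over $A$.
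\end{proof}

\begin{lemma}\label{wronski}
Let $(S,\fn)$ be a regular local $\QQ$-algebra with regular parameters $z_1,\ldots,z_r$ and derivations $\delta_1,\ldots,\delta_r$ such that $(\delta_iz_k)$ is the identity matrix. Let $L$ be an $S$-module on which the $\delta_i$ act additively, compatibly with the Leibniz rule. Then
\[
\dim_{S/\fn}L/\fn L\leq\dim_{{\rm Frac}(S)}L\otimes_S{\rm Frac}(S).
\]
\end{lemma}

\begin{proof}
Let $u_1,\ldots,u_t\in L$ be linearly independent modulo $\fn L$. We claim that if $a_1,\ldots,a_t\in\fn^e$ and $\sum a_ku_k\in\fn^{e+1}L$, then all $a_k\in\fn^{e+1}$. For $e=0$ this is the hypothesis. For $e>0$, applying $\delta_i$ gives $\sum_k\delta_i(a_k)u_k\in\fn^eL$, so $\delta_i(a_k)\in\fn^e$ by induction. The class of $a_k$ in $\fn^e/\fn^{e+1}$ is thus a form of positive degree whose partial derivatives all vanish, and so it is zero. The claim and Krull's intersection theorem show that the $u_k$ are linearly independent over $S$.
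\end{proof}

\subsection{The bound on Bass numbers}\label{transfer}
In a regular local ring $(R,\fm)$ one has $\fp^{(m)}\subseteq\fm^m$ for every prime $\fp$ \cite[(38.3)]{Na}. So an ideal $J$ of a regular ring is $m$-thick if and only if
\begin{equation}\label{thick}
JR_\fp\subseteq\fp^mR_\fp\quad\text{for every prime }\fp\supseteq J.
\end{equation}
In particular, thickness is preserved by extension along any homomorphism of regular rings.

\begin{proof}[Proof of Theorem~\ref{thmB}]
After localizing, we may assume that $(R,\fm,\kappa)$ is local and $\fp=\fm$. Put $h=\dim R$. Let $c=2$ in case (1) and $c=1$ in case (2). If $J$ is $0$ or $R$, then $\theta^q_J$ is an isomorphism and the claim is clear.

\emph{Step 1. Local rings of smooth varieties.} Suppose that $R=\cO_{X,\xi}$ with $X$ smooth over $\CC$, and choose $Z$ with $\cI_\xi=\sqrt J$. By Lemma~\ref{factor}, the inclusion of the Hodge piece factors as
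\[
F_{m-1}H^q_J(R)\to\Ext^q_R(R/\cI_\xi^{(m)},R)\to\Ext^q_R(R/J,R)\to G\to H^q_J(R).
\]
So for $k=m-1$ the map $\rho$ of Proposition~\ref{key} has rank at most $\mu^j(\fm,G)$, and that proposition gives the result.

Next suppose that $R=B_{\mathfrak q}$ with $B$ smooth over $\QQ$. Let $R'$ be the localization of $B\otimes\CC$ at a prime minimal over $\mathfrak q(B\otimes\CC)$. Then $R\to R'$ is flat and local, and $\fm R'$ is the maximal ideal. Tensoring with $R'$ preserves the hypotheses, the dimension and the Bass numbers. So the theorem holds for every localization of a smooth $\QQ$-algebra.

\emph{Step 2. Descent of the data.} In general, Popescu's theorem \cite{Po} writes $R$ as a directed colimit of smooth $\QQ$-algebras. Localizing these, we get $R=\varinjlim A_\lambda$, where the $A_\lambda$ are local rings of smooth $\QQ$-algebras and all maps are local. For $\lambda$ large we can make the following choices, compatibly with base change.

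Lift a regular system of parameters $x=x_1,\ldots,x_h$ of $R$ to $A_\lambda$. The lifts are linearly independent modulo the square of the maximal ideal, because their images in $R$ are. So $\fp_\lambda=(x)A_\lambda$ is a prime of height $h$, and $S_\lambda=A_\lambda/\fp_\lambda$ is regular.

Lift the minimal free resolutions $\Phi$ of $R/J$ and $\Psi$ of $G$ to free complexes $\Phi_\lambda$ and $\Psi_\lambda$. By Lemma~\ref{exact}, these are resolutions of modules $A_\lambda/J_\lambda$ and $G_\lambda$. Put
\[
E_\lambda=\Ext^q_{A_\lambda}(A_\lambda/J_\lambda,A_\lambda)=H^q(\Phi_\lambda^\vee),\qquad H_\lambda=H^q_{J_\lambda}(A_\lambda).
\]
Then $\varinjlim E_\lambda=\Ext^q_R(R/J,R)$, and the \v{C}ech complex shows that $\varinjlim H_\lambda=H^q_J(R)$. We claim that for $\lambda$ large:
\begin{enumerate}
\item[(i)] $J_\lambda$ is $m$-thick;
\item[(ii)] the map $\theta^q_{J_\lambda}\colon E_\lambda\to H_\lambda$ factors through $G_\lambda$.
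\end{enumerate}

For (i), let $T_\lambda\subseteq V(J_\lambda)$ be the set of primes where the inclusion in \eqref{thick} fails for $J_\lambda$. It is open in $V(J_\lambda)$, since its complement is cut out by the derivatives of order $<m$ of the elements of $J_\lambda$. For $\lambda'\geq\lambda$, the set $T_{\lambda'}$ maps into $T_\lambda$. These sets are compact Hausdorff in the constructible topology. If all were nonempty, their inverse limit would therefore contain a point, which is a prime $\mathfrak q\supseteq J$ of $R$. But $JR_{\mathfrak q}\subseteq\mathfrak q^mR_{\mathfrak q}$, and this inclusion holds at a finite stage because $J$ is finitely generated. This is a contradiction, so $T_\lambda$ is empty for $\lambda$ large.

For (ii), extend the differential $(\Phi^\vee)^q\to(\Phi^\vee)^{q+1}$ to a finite free resolution of its cokernel, and lift this resolution as well. By Lemma~\ref{exact}, the cokernel $C_\lambda$ of the lifted differential satisfies $\Tor_i^{A_\lambda}(C_\lambda,A_{\lambda'})=0$ for $i>0$ and $\lambda'\geq\lambda$. The exact sequence
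\[
0\to E_\lambda\to{\rm coker}\big((\Phi_\lambda^\vee)^{q-1}\to(\Phi_\lambda^\vee)^{q}\big)\to(\Phi_\lambda^\vee)^{q+1}\to C_\lambda\to0
\]
then gives $E_{\lambda'}=E_\lambda\otimes_{A_\lambda} A_{\lambda'}$. So from some stage on, both $E_\lambda$ and $G_\lambda$ are base changes of fixed finitely presented modules. The maps $\Ext^q_R(R/J,R)\to G\to H^q_J(R)$ therefore descend to a finite stage, and so does the equality of their composition with $\theta^q_J$. This proves (ii).

\emph{Step 3. Passing to the limit.} Over a regular local ring of dimension $h$, the $j$-th Bass number of a finitely generated module equals its $(h-j)$-th Betti number. Apply Step 1 to $A_\lambda$ at the prime $\fp_\lambda$, whose height is $h$. For $\lambda$ large we get
\begin{equation}\label{bound}
\mu^j(\fp_\lambda,H_\lambda)\leq c\,\mu^j(\fp_\lambda,G_\lambda)\leq c\cdot{\rm rank}\,\Psi_{h-j}=c\,\mu^j(\fm,G).
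\end{equation}
The left side is the generic rank of the $S_\lambda$-module $L_\lambda=H^j(x;H_\lambda)$, the Koszul cohomology with respect to $x$.

Complete $x$ to a regular system of parameters $x,z$ of $A_\lambda$. Their differentials are part of a basis of $\Omega^1_{A_\lambda/\QQ}$, so there are derivations $\delta_i$ of $A_\lambda$ that kill $x$ and are dual to $z$. They act on $H_\lambda$ through the \v{C}ech complex and commute with multiplication by $x$, so they act on $L_\lambda$. Let $\fn_\lambda$ be the maximal ideal of $S_\lambda$. Lemma~\ref{wronski} and \eqref{bound} give
\[
\dim L_\lambda/\fn_\lambda L_\lambda\leq c\,\mu^j(\fm,G).
\]
Finally, $\Ext^j_R(\kappa,H^q_J(R))=\varinjlim L_\lambda$, and the map from $L_\lambda$ to this $\kappa$-vector space kills $\fn_\lambda L_\lambda$. The space is thus a directed union of subspaces of dimension at most $c\,\mu^j(\fm,G)$, which proves the theorem.
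\end{proof}

\subsection{Associated primes and depth}

\begin{proof}[Proof of Corollary~\ref{corC}]
For $j=0$ and any prime $\fp$ we have $w\leq n-q-1<2m$. Theorem~\ref{thmB}(1) gives $\Ass H^q_J(R)\subseteq\Ass G$, both for $G=\Ext^q_R(R/J,R)$ and for $G={\rm Im}\,\theta^q_J$. The second module is contained in $H^q_J(R)$, so for it equality holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}(1)]
If $q>n-\depth(R/J)=\pd(R/J)$, then $\Ext^q_R(R/J,R)=0$. If also $q\geq n-2m$, Corollary~\ref{corC} gives $H^q_J(R)=0$.
\end{proof}

\begin{remark}[Mixed characteristic]\label{mixed}
Let $R$ be an unramified regular local ring of mixed characteristic $(0,p)$ and dimension $n$. Ma \cite[Theorem~3]{Ma} proves that $H^q_J(R)$ is a $\QQ$-vector space for $q>\pd(R/J)$, so that it equals $H^q_J(R[1/p])$. Since $\dim R[1/p]\leq n-1$, Corollary~\ref{corC} gives, for every proper $m$-thick ideal $J$,
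\[
\lcd(R,J)\leq n-\min\{\depth(R/J),\,2m+2\}.
\]
For $m=1$ and $R$ essentially of finite type over a discrete valuation ring, this is in \cite{Ma}. We do not treat ramified rings.
\end{remark}

\begin{remark}[Regularity is needed]
The bound $\lcd(R,J)\leq\max\{\pd(R/J),n-2m-1\}$ fails over complete intersections for $m\geq2$. Let $\Delta_1,\Delta_2,\Delta_3$ be the maximal minors of a generic $2\times3$ matrix $(x_{ij})$, and let $R=\CC[x_{ij},t_1,t_2,t_3]/(t_k^m-\Delta_k)_{k}$. This ring is finite and free over $\CC[x_{ij}]$. So the ideal $J=(t_1^m,t_2^m,t_3^m)$ has $\pd(R/J)=2$ and $\lcd(R,J)=3$, while $n=6$.
\end{remark}

\section{Optimality}

\subsection{Cones}\label{cones}
Let $W\subseteq\PP^{n-1}$ be smooth and connected of dimension $d$, with ideal $I\subseteq R=\CC[x_1,\ldots,x_n]$ and affine cone $Z$. Let $\fm=(x_1,\ldots,x_n)$. Assume that
\begin{equation}\label{bott}
H^b\big(W,\Omega^a_W(k)\big)=0\quad\text{for }0<b<d,\ k\neq0,\text{ and all }a.
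\end{equation}
By the K\"unneth formula and Serre duality, this holds for Segre products of projective spaces and abelian varieties. Fix $0<t<d$, and put
\[
q=n-t-1,\qquad p_a=\dim H^{a,t-a}_{\rm prim}(W).
\]
For $\fp=\fm$ and $j=0$, the number $w$ in Theorem~\ref{thmB} equals $t$. The first assertion below is the Hodge module form of a well-known computation; compare \cite{Og,GS}.

\begin{proposition}\label{cone}
The module $M^q$ is the direct image from the vertex of the Hodge structure $H^t_{\rm prim}(W)^\vee$. For $1\leq m\leq t$ and $J=I^m$ or $I^{(m)}$, the map $\theta^q_J$ is an isomorphism onto $F_{m-1}H^q_I(R)$. In particular,
\[
\mu^0\big(\fm,H^q_I(R)\big)=\sum_ap_a,\qquad\mu^0\big(\fm,\Ext^q_R(R/J,R)\big)=\sum_{a<m}p_a .
\]
\end{proposition}

\begin{proof}
Let $U=Z\smallsetminus\{0\}$, which is smooth of dimension $d+1$. The modules $\cH^b(\QQ_Z^H)$ with $b\leq d$ are supported at $0$, and exceptional pullback to $0$ is left exact. Hence
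\[
\cH^{t+1}(\QQ^H_Z)=H^{t+1}_{\{0\}}(Z)=H^t(U)=H^t_{\rm prim}(W),
\]
by the Gysin sequence and hard Lefschetz. Dualizing gives the first assertion. It follows that $F_{m-1}M^q$ has socle of dimension $\sum_{a<m}p_a$, and length
\begin{equation}\label{length}
\sum_{0\leq a\leq s<m}p_a\dim\Sym^{s-a}\CC^n .
\end{equation}

By Lemma~\ref{factor}, it remains to show that $\Ext^q_R(R/J,R)$ has length at most \eqref{length}. Its graded dual is $H^{t+1}_\fm(R/J)=H^t(U,\cO/I^m)$. On $U$, the sheaf $\cO/I^m$ is filtered by the sheaves $I^s/I^{s+1}$, $s<m$. The conormal sequence gives exact complexes
\[
0\to I^s/I^{s+1}\to\Sym^s\CC^n\otimes\cO_U\to\Sym^{s-1}\CC^n\otimes\Omega_U^1\to\cdots\to\Omega^s_U\to0 .
\]
So it suffices to show that $\dim H^{t-a}(U,\Omega_U^a)=p_a$ for $a<m$. Note that $0<t-a<d$. For the projection $\pi\colon U\to W$ we have
\[
0\to\pi^*\Omega_W^a\to\Omega^a_U\to\pi^*\Omega_W^{a-1}\to0.
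\]
By \eqref{bott}, only the part of degree $0$ contributes to $H^{t-a}(U,\Omega^a_U)$. In that degree the connecting maps are cup product with the hyperplane class, and hard Lefschetz gives the claim.
\end{proof}

\begin{example}\label{ex1}
For $t=2k$ take $W=\PP^k\times\PP^{k+1}$; the only nonzero $p_a$ is $p_k=1$. For $t=2k+1$ take $W=C\times\PP^k\times\PP^{k+1}$, with $C$ an elliptic curve; the only nonzero ones are $p_k=p_{k+1}=1$. In both cases $k=\lfloor(n-q-1)/2\rfloor$, and $F_{k-1}M^q=0\neq M^q$. So the level in Theorem~\ref{thmA}(1) is optimal.

For $t=2m$ we get $\Ext^q_R(R/I^m,R)=0$ and $H^q_I(R)\neq0$. So the ranges in Theorem~\ref{thmB}(1) and Corollary~\ref{corC} are optimal, even for powers of a prime ideal. For $t=2m-1$ the two Bass numbers in Proposition~\ref{cone} are $2$ and $1$, so the constant $2$ is optimal too.
\end{example}

\begin{example}\label{ex2}
Let $W$ be an abelian variety of dimension $t+1$, so that $p_t\neq0$. Then the Hodge filtration on $M^q$ is not generated at level $t-1=n-q-2$. Moreover, for $m=t=w$ the inequality in Theorem~\ref{thmB}(2) fails.
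\end{example}

\subsection{Powers of large depth}\label{depthex}
The cones in Example~\ref{ex1} do not prove Theorem~\ref{thmD}(2) for $m\geq2$, since they have $H^{n-3}_I(R)\neq0$. We use instead the union of a linear space and a vector bundle of rank $m$ over $\CC^b\smallsetminus\{0\}$. The rank produces a cohomology class in degree $2m+1$, and the negativity of the bundle keeps the depth of the $m$-th power large.

We need the standard properties of Castelnuovo--Mumford regularity on projective space \cite[\S1.8]{La}. Regularity is subadditive for tensor products of vector bundles, and a sheaf with a resolution whose $i$-th term is $(s+i)$-regular is $s$-regular. If $\mathcal E$ is a $0$-regular bundle, the kernel of $H^0(\mathcal E)\otimes\cO\to\mathcal E$ is $1$-regular. Hence $H^0(\mathcal E)\otimes H^0(\mathcal F)\to H^0(\mathcal E\otimes\mathcal F)$ is onto for $0$-regular bundles $\mathcal E$ and $\mathcal F$.

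\begin{proof}[Proof of Theorem~\ref{thmD}(2)]
We may assume that $b\geq2m+2$. Let $\PP=\PP^{b-1}$, with coordinates $v_1,\ldots,v_b$, and let $V=H^0(\PP,\cO(m))^{\oplus m}$. Define a $1$-regular bundle $\cN$ by
\begin{equation}\label{syz}
0\to\cN\to V\otimes\cO_\PP\to\cO(m)^{\oplus m}\to0 .
\end{equation}
Let $R=\CC[v_1,\ldots,v_b]\otimes\Sym V$, of dimension $n=b+\dim V$, with homogeneous maximal ideal $\fm$. Put $\fv=(v_1,\ldots,v_b)$. Let $I$ be the ideal generated by the bilinear forms
\[
H^0(\cN(1))\subseteq H^0(\cO(1))\otimes V.
\]
Everything is graded, so we may work in $R$ and localize at $\fm$ at the end.

\emph{Step 1. The powers of $I$.} Let $\cS=\Sym V\otimes\cO_\PP$ and $\cJ=\cN\cdot\cS$, so that $R=\bigoplus_{c\geq0}H^0(\cS(c))$. We apply regularity to graded $\cS$-modules one graded piece at a time. Locally $\cJ$ is generated by independent linear forms. So $\cJ^s$ has the Buchsbaum--Eisenbud resolution \cite{BE} by hook Schur functors,
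\[
\cdots\to S_{(s,1,1)}\cN\otimes\cS\to S_{(s,1)}\cN\otimes\cS\to\Sym^s\cN\otimes\cS\to\cJ^s\to0 .
\]
The $i$-th term is a summand of $\cN^{\otimes(s+i)}\otimes\cS$, hence $(s+i)$-regular. Thus $\cJ^s$ is $s$-regular, and its first syzygy sheaf is $(s+1)$-regular. It follows that the maps
\[
H^0(\cN(1))^{\otimes s}\otimes\Sym V\to H^0(\cJ^s(s)),\qquad H^0(\cJ^s(s))\otimes H^0(\cO(c-s))\to H^0(\cJ^s(c))
\]
are onto, for $c\geq s\geq 1$. Therefore
\begin{equation}\label{powers}
I^s=\bigoplus_{c\geq s}H^0(\cJ^s(c)).
\end{equation}

Let $Z^\circ\subseteq(\CC^b\smallsetminus\{0\})\times V^\vee$ be the pullback of the subbundle $\cO(-m)^{\oplus m}\subseteq V^\vee\otimes\cO_\PP$. It is smooth and is cut out by $\cJ$. Let $\fp$ be the prime ideal of its closure. Then \eqref{powers} says that $I^s=\fv^s\cap\fp^{(s)}$. So $I$ is radical, with zero set $Z=Z^\circ\sqcup V^\vee$. If $m\geq2$, then $\dim V\geq b+m=\dim Z^\circ$, so both $\fv$ and $\fp$ are minimal primes of $I$ and $I^m=I^{(m)}$. For $m=1$ this equality is trivial.

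\emph{Step 2. The depth.} The ring $R/\fv^m$ is Cohen--Macaulay of dimension $\dim V\geq b$, so it suffices to show that $\fv^m/I^m$ has depth at least $b$. By \eqref{powers} and the regularity of the $\cJ^s$, this module has a filtration with quotients
\[
Q_s=\bigoplus_{c\geq m}H^0\big((\cJ^s/\cJ^{s+1})(c)\big),\qquad0\leq s<m.
\]
Here $\cJ^s/\cJ^{s+1}=\Sym^s\cN\otimes\Sym(\cO(m)^{\oplus m})$.

Let $T=\Spec_\PP\Sym\big(\cO(1)\oplus\cO(m)^{\oplus m}\big)$, a vector bundle of rank $m+1$ over $\PP$. It maps to $\Spec R$, and the preimage of the origin is the zero section. The module $Q_s$ consists of the global sections on $T$ of the pullback of $(\Sym^s\cN)(m)$. This pullback has no higher cohomology, because $(\Sym^s\cN)(m)$ is $0$-regular. So $H^\bullet_\fm(Q_s)$ is its cohomology with supports in the zero section.

The local cohomology of $\cO_T$ along the zero section is concentrated in degree $m+1$. As a sheaf on $\PP$, it is a direct sum of line bundles of degree at most $-1-m^2$. Hence $H^{p+m+1}_\fm(Q_s)$ is a direct sum of groups
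\begin{equation}\label{groups}
H^p\big(\PP,(\Sym^s\cN)(k)\big),\qquad k\leq m-1-m^2 .
\end{equation}
By \eqref{syz}, the bundle $(\Sym^s\cN)(k)$ has a right resolution with terms
\[
\Sym^{s-i}V\otimes\textstyle\bigwedge^i\big(\cO(m)^{\oplus m}\big)(k),\qquad0\leq i\leq s .
\]
These are sums of line bundles of degree $k+im\leq(m-1-m^2)+(m-1)m=-1$. So the groups \eqref{groups} vanish for $p<b-1$. This gives $\depth Q_s\geq b+m$, and hence $\depth(R/I^m)\geq b$.

\emph{Step 3. The local cohomological dimension.} By Theorem~\ref{thmD}(1) we have $\lcd(R,I)\leq n-2m-1$. For the opposite inequality we use the classical topological obstruction, as in \cite{BS}. Since $Z^\circ$ is a vector bundle of rank $m$ over $\CC^b\smallsetminus\{0\}$,
\[
H_c^{2m+1}(Z^\circ,\CC)=H^1_c(\CC^b\smallsetminus\{0\},\CC)=\CC .
\]
Put $U=\CC^n\smallsetminus Z$. As $H_c^{2m}(V^\vee,\CC)=0$ and $H_c^{2m+1}(\CC^n,\CC)=0$, there are injections
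\[
H_c^{2m+1}(Z^\circ,\CC)\hookrightarrow H_c^{2m+1}(Z,\CC)\hookrightarrow H_c^{2m+2}(U,\CC).
\]
Poincar\'e duality gives $H^{2n-2m-2}(U,\CC)\neq0$. The algebraic de Rham complex of $U$ consists of free $\cO_U$-modules in degrees at most $n$. Hence $H^{p+1}_I(R)=H^p(U,\cO_U)\neq0$ for some $p\geq n-2m-2$, which completes the proof.
\end{proof}

\begin{thebibliography}{CDO}

\bibitem[AFH]{AFH} L.~Avramov, H.-B.~Foxby and B.~Herzog, \emph{Structure of local homomorphisms}, J. Algebra \textbf{164} (1994).

\bibitem[BE]{BE} D.~Buchsbaum and D.~Eisenbud, \emph{Generic free resolutions and a family of generically perfect ideals}, Adv. Math. \textbf{18} (1975).

\bibitem[BS]{BS} W.~Bruns and R.~Schw\"anzl, \emph{The number of equations defining a determinantal variety}, Bull. London Math. Soc. \textbf{22} (1990).

\bibitem[Bu]{Bu} A.~Burke, \emph{Local cohomological defect and a conjecture of Musta\c{t}\u{a}--Popa}, arXiv:2602.05197.

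\bibitem[CDO]{CDO} Q.~Chen, B.~Dirks and S.~Olano, \emph{Filtrations on local cohomology and injectivity theorems}, arXiv:2609.16196.

\bibitem[DT]{DT} H.~Dao and S.~Takagi, \emph{On the relationship between depth and cohomological dimension}, Compos. Math. \textbf{152} (2016).

\bibitem[GS]{GS} R.~Garc\'ia L\'opez and C.~Sabbah, \emph{Topological computation of local cohomology multiplicities}, Collect. Math. \textbf{49} (1998).

\bibitem[HS]{HS} C.~Huneke and R.~Sharp, \emph{Bass numbers of local cohomology modules}, Trans. Amer. Math. Soc. \textbf{339} (1993).

\bibitem[La]{La} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Ly]{Ly} G.~Lyubeznik, \emph{Finiteness properties of local cohomology modules (an application of $D$-modules to commutative algebra)}, Invent. Math. \textbf{113} (1993).

\bibitem[Ma]{Ma} L.~Ma, \emph{Local cohomological dimension and depth in mixed characteristic}, arXiv:2608.08092.

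\bibitem[MP]{MP} M.~Musta\c{t}\u{a} and M.~Popa, \emph{Hodge filtration on local cohomology, Du Bois complex and local cohomological dimension}, Forum Math. Pi \textbf{10} (2022). Section numbers refer to arXiv:2108.05192.

\bibitem[Mu]{Mu} T.~Murayama, \emph{Finiteness of associated primes for local cohomology modules of excellent locally unramified regular rings of finite Krull dimension}, arXiv:2506.17875.

\bibitem[Na]{Na} M.~Nagata, \emph{Local rings}, Interscience, 1962.

\bibitem[Og]{Og} A.~Ogus, \emph{Local cohomological dimension of algebraic varieties}, Ann. of Math. \textbf{98} (1973).

\bibitem[Po]{Po} D.~Popescu, \emph{General N\'eron desingularization and approximation}, Nagoya Math. J. \textbf{104} (1986).

\bibitem[PP]{PP} S.~G.~Park and M.~Popa, \emph{Hodge symmetry and Lefschetz theorems for singular varieties}, arXiv:2410.15638.

\bibitem[PS]{PS} C.~Peskine and L.~Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES \textbf{42} (1973).

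\bibitem[Sa1]{Sa1} M.~Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS \textbf{24} (1988).

\bibitem[Sa2]{Sa2} M.~Saito, \emph{Mixed Hodge modules}, Publ. RIMS \textbf{26} (1990).

\bibitem[Sa3]{Sa3} M.~Saito, \emph{On the Hodge filtration of Hodge modules}, Mosc. Math. J. \textbf{9} (2009).

\bibitem[Va]{Va} M.~Varbaro, \emph{Cohomological and projective dimensions}, Compos. Math. \textbf{149} (2013).

\end{thebibliography}

\end{document}
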